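# A short proof of the α-logconcavity of Dirichlet ground states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qin, Sun and Wang proved that the Dirichlet ground state $u$ of the Laplace or Ornstein–Uhlenbeck operator on a bounded convex domain is $\alpha$-logconcave for every $\alpha\in(0,1/2]$, with an explicit scaling threshold. We give a short, self-contained proof by the classical maximum principle. It rests on one differential inequality for the function $\langle(\nabla^2v)^{-1}\nabla v,\nabla v\rangle$, where $v=-\log u$. The proof gives a better threshold, which does not degenerate as $\alpha\to0$. The same inequality shows that an explicit positive power of $u$ is concave.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open, bounded and convex, and let $b\in\{0,1\}$. Let $\lambda$ and $u>0$ be the first eigenvalue and eigenfunction of
$$
-\Delta u+b\,x\cdot\nabla u=\lambda u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
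$$
normalized by $\max u=1$. Put $D=\operatorname{diam}\Omega$ and $R=\sup_\Omega|x|$. Let $\mu$ be the first Dirichlet eigenvalue of $-\frac{d^2}{ds^2}+bs\frac d{ds}$ on $(-D/2,D/2)$. Thus $\mu=\pi^2/D^2$ when $b=0$. Throughout,
$$
v=-\log u\ge0 .
$$

### Known results

For $b=0$, Brascamp and Lieb [BL] proved that $v$ is convex. Andrews and Clutterbuck [AC] sharpened this to a two-point estimate which implies $\nabla^2v\ge\mu I$. Ni [N] gave an elliptic proof of that estimate, and Sun and Wang [SW] extended it to $b=1$.

Ishige, Salani and Takatsu [IST] call $u$ *$\alpha$-logconcave* if $-(-\log(\kappa u))^\alpha$ is concave for all small $\kappa>0$. Answering a question of theirs, Crasta and Fragalà [CF] proved this for $b=0$ and $\alpha=1/2$, in the range $-\log\kappa\ge\frac32(\lambda/\mu-1)$. The general result is the following.

**Theorem A** (Qin, Sun and Wang [QSW, Theorem 1.2]). *Let $0<\alpha\le1/2$ and $\beta=1/\alpha$. Then $-(-\log(\kappa u))^\alpha$ is concave in $\Omega$ whenever*
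$$
-\log\kappa\ \ge\ \max\left\{\frac{2^\beta(\beta-1)}{(2^\beta-1)\beta},\ \frac{\mu D^2}{2^{\beta-2}\beta(\beta-1)},\ \frac{(\beta-1)2^{2\beta-1}\lambda}{\beta\mu},\ \frac{(\beta-1)2^{3\beta-2}bR^2}{\beta\mu}\right\}.
\tag{1}
$$

The proof in [QSW], which is the only one I know, follows [CF] and uses the convex envelope method of Alvarez, Lasry and Lions [ALL]. It quotes the two-point estimate of [AC, SW] and deduces gradient bounds at the support points of the convex envelope of $(-\log(\kappa u))^\alpha$. A chain of $\beta$-dependent estimates then shows that the envelope is a viscosity supersolution. The conclusion uses the equivalence of viscosity and distributional subsolutions, Alexandrov's theorem, a global Lipschitz bound and a variational argument.

### What is new

We work instead with a single smooth function, which does not involve $\alpha$ or $\kappa$:
$$
q=\big\langle(\nabla^2v)^{-1}\nabla v,\nabla v\big\rangle=\max_{\xi\in\mathbb R^n}\big(2\,\nabla v\cdot\xi-\nabla^2v[\xi,\xi]\big).
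\tag{2}
$$

**Theorem 1.** *We have $\nabla^2v\ge\mu I$, so $q$ is well defined. For $\theta>0$, let $P$ be the positive root of*
$$
P^2=(1+6\theta)\lambda+2\theta bRP,
\tag{3}
$$
*and put $a_\theta=\theta P^2/(\mu+4\theta b)$. Then*
$$
\theta q\le a_\theta+v\quad\text{in }\Omega .
\tag{4}
$$
*Consequently, $(a+v)^\alpha$ is convex for $0<\alpha<1$ and $a\ge a_{1-\alpha}$, and $\log(a+v)$ is convex for $a\ge a_1$.*

The number $a_{1-\alpha}$ is at most the right side of (1), so Theorem 1 contains Theorem A. Moreover, the right side of (1) grows exponentially in $1/\alpha$, whereas the single threshold $a_1$ works for every $\alpha>0$. We have $a_1=7\lambda D^2/\pi^2$ for $b=0$, and $a_1\le4\max\{\lambda,R^2\}$ for $b=1$. In the special case $b=0$, $\alpha=1/2$, our threshold $2\lambda/\mu$ improves on (1) but not on [CF].

The new ingredient is the differential inequality for $q$ in Lemma 2. With it, (4) follows by looking at a maximum point of $\theta q-v$. No convex envelopes or viscosity solutions are needed.

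The idea of bringing strong log-concavity into this problem is due to [CF]. We prove that estimate too, in Lemma 4, so no concavity theorem is quoted. We use only textbook facts: the variational characterization and simplicity of $\lambda$, elliptic regularity and Hopf's lemma [GT], and smooth approximation of convex bodies [S, §3.4].

Sections 2 and 3 contain the whole proof. Section 4 gives a further application of Lemma 2, to power concavity.

## 2. Three lemmas

Call $\Omega$ *regular* if its boundary is $C^\infty$ and has positive principal curvatures. For $n=1$, every bounded interval is regular.

In this section $\Omega$ is regular, $R$ is any number with $R\ge\sup_\Omega|x|$, and $D$ is any number **strictly larger** than $\operatorname{diam}\Omega$. The eigenvalue $\mu$ is defined from this $D$. We call this the *regular setting*. In it, $u\in C^\infty(\overline\Omega)$, and Hopf's lemma gives $\nabla u=-|\nabla u|\,\nu\neq0$ on $\partial\Omega$, where $\nu$ is the outer unit normal.

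The eigenvalue equation reads
$$
\Delta v=|\nabla v|^2+b\,x\cdot\nabla v+\lambda .
\tag{5}
$$
Its linearization is the operator
$$
Lf=\Delta f-(2\nabla v+bx)\cdot\nabla f .
$$
We have $Lf\le0$ at an interior maximum of $f$, and $Lf\ge0$ at an interior minimum. By (5),
$$
Lv=\lambda-|\nabla v|^2 .
\tag{6}
$$

### The key inequality

**Lemma 2.** *Wherever $\nabla^2v>0$,*
$$
Lq\ \ge\ 4bq-6\lambda-2b\,x\cdot\nabla v .
$$

*Proof.* Fix such a point $z$, and put
$$
p=\nabla v(z),\qquad \xi=\nabla^2v(z)^{-1}p,\qquad y=z+\xi .
$$
Consider the dilations $x_t=y+t(x-y)$. The centre $y$ need not lie in $\Omega$, but $x_t\in\Omega$ for $x$ near $z$ and $t$ near $1$. Define
$$
Q(x)=\frac{\partial^2}{\partial t^2}\Big|_{t=1}\big[t\,v(x_t)\big]
=\nabla^2v(x)[y-x,y-x]-2\,\nabla v(x)\cdot(y-x).
$$
By (2), $q+Q\ge0$ near $z$, with equality at $z$. Hence $Lq(z)\ge-LQ(z)$.

To compute $LQ(z)$, let $g(t)=t\,\nabla v(z_t)$. Then $g(1)=p$ and $g'(1)=p-\nabla^2v(z)\xi=0$. At $x=z$, the chain rule and (5) give
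$$
\nabla_x\big[t\,v(x_t)\big]=t\,g,\qquad
\Delta_x\big[t\,v(x_t)\big]=t^3\Delta v(z_t)=t|g|^2+b\,t^2z_t\cdot g+\lambda t^3 .
$$
Differentiate both identities twice at $t=1$. Since $g'(1)=0$ and $(t^2z_t)''|_{t=1}=2z-4\xi$, we get
$$
\nabla Q(z)=g''(1),\qquad
\Delta Q(z)=(2p+bz)\cdot g''(1)+b\,(2z-4\xi)\cdot p+6\lambda .
$$
As $\xi\cdot p=q(z)$, this says that $LQ(z)=6\lambda+2b\,z\cdot p-4bq(z)$. ∎

### Two known facts

The first is the classical boundary estimate of Korevaar [Ko] and Caffarelli and Spruck [CS].

**Lemma 3.** *Near $\partial\Omega$ we have $\nabla^2v>\frac12\nabla v\otimes\nabla v$. In particular, $\nabla^2v>0$ and $q\le2$ there.*

*Proof.* The inequality is equivalent to $2u\,\nabla^2u<\nabla u\otimes\nabla u$. If the claim fails, there are points $x_k\to x\in\partial\Omega$ and unit vectors $\tau_k\to\tau$ with
$$
2u\,\nabla^2u[\tau_k,\tau_k]\ge(\nabla u\cdot\tau_k)^2\quad\text{at }x_k .
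$$
Then $\nabla u(x)\cdot\tau=0$, so $\tau$ is tangent to $\partial\Omega$, and $\nabla^2u(x)[\tau,\tau]\ge0$. But differentiating $u=0$ twice along $\partial\Omega$ gives $\nabla^2u(x)[\tau,\tau]=-|\nabla u(x)|\,k_\tau<0$, where $k_\tau$ is the normal curvature. This is a contradiction.

Finally, by (2), $q\le\max_{r\in\mathbb R}(2r-r^2/2)=2$ near $\partial\Omega$. ∎

The second is due to [AC] for $b=0$ and to [SW] for $b=1$. We use the two-point argument of [AC], in elliptic form as in [N].

**Lemma 4.** *We have $\nabla^2v\ge\mu I$ in $\Omega$. In particular, $\mu q\le|\nabla v|^2$.*

*Proof.* Let $\varphi$ be the positive, even eigenfunction belonging to $\mu$, and let $\psi=-\varphi'/\varphi$ on $[0,D/2)$. Then $\psi(0)=0$ and
$$
\psi'=\mu+\psi^2+bs\psi,\qquad \psi''=(2\psi'+b)\psi+bs\psi' .
\tag{7}
$$
Since $\psi'=\mu>0$ at every zero of $\psi$, we have $\psi\ge0$, and hence $\psi'>0$.

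For distinct $x,y\in\Omega$, write $y-x=2se$ with $s>0$ and $|e|=1$, and put
$$
W=\nabla v(y)-\nabla v(x),\qquad Z(x,y)=W\cdot e-2\psi(s).
$$
It suffices to show that $Z\ge0$. Indeed, dividing by $2s$ and letting $s\to0$ then gives $\nabla^2v[e,e]\ge\psi'(0)=\mu$.

Suppose $\inf Z<0$, and take a minimizing sequence $(x_k,y_k)\to(x,y)\in\overline\Omega\times\overline\Omega$.

- If $x=y\in\Omega$, then $Z(x_k,y_k)\to0$.
- If $x=y\in\partial\Omega$, then $v$ is eventually convex on the segment $[x_k,y_k]$, by Lemma 3. So $\liminf Z(x_k,y_k)\ge0$.
- If $x\ne y$ and $y\in\partial\Omega$, then $e\cdot\nu(y)>0$ by strict convexity. Since $\nabla v=-\nabla u/u$, Hopf's lemma gives $\nabla v(y_k)\cdot e_k\to+\infty$. Likewise $-\nabla v(x_k)\cdot e_k\to+\infty$ if $x\neq y$ and $x\in\partial\Omega$. An interior endpoint contributes a bounded term, and $\psi(s_k)$ is bounded because $\operatorname{diam}\Omega<D$. So $Z(x_k,y_k)\to+\infty$.

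Each case contradicts $\inf Z<0$. Thus $Z$ attains a negative minimum at a pair of distinct interior points $x,y$.

Let $W^\perp=W-(W\cdot e)e$. The conditions $\nabla_xZ=\nabla_yZ=0$ read
$$
\nabla^2v(x)\,e=\nabla^2v(y)\,e=\psi'(s)\,e-\frac{W^\perp}{2s}.
\tag{8}
$$
Complete $e$ to an orthonormal basis $e,\tau_2,\dots,\tau_n$. The variations $(x-te,\,y+te)$ and $(x+t\tau_i,\,y+t\tau_i)$ leave $e$ unchanged. Summing the second derivatives of $Z$ along them gives
$$
0\le\partial_e\Delta v(y)-\partial_e\Delta v(x)-2\psi''(s).
$$
By (5), $\partial_e\Delta v=(2\nabla v+bx)\cdot\nabla^2v\,e+b\,\partial_ev$. Using (8) and then (7), we obtain
$$
0\le(2W+2bse)\cdot\Big(\psi'e-\frac{W^\perp}{2s}\Big)+b\,W\cdot e-2\psi''
=(2\psi'+b)\,Z-\frac{|W^\perp|^2}{s}<0,
$$
a contradiction. ∎

## 3. Proofs of Theorems 1 and A

### Proof of Theorem 1

**Step 1: the regular setting.** By Lemma 4, $q$ is smooth in $\Omega$. By Lemma 3, $\theta q-v\to-\infty$ at $\partial\Omega$, so $\theta q-v$ has an interior maximum point. There $L(\theta q-v)\le0$, so Lemma 2 and (6) give
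$$
|\nabla v|^2+4\theta bq\ \le\ (1+6\theta)\lambda+2\theta bR\,|\nabla v| .
$$
Since $q\ge0$, comparison with (3) shows that $|\nabla v|\le P$ at this point. The right side is therefore at most $P^2$. By Lemma 4, the left side is at least $(\mu+4\theta b)q$. Hence $\theta q-v\le\theta q\le a_\theta$ at the maximum point, which proves (4).

**Step 2: general domains.** Exhaust $\Omega$ by an increasing sequence of regular convex domains $\Omega_j$ with $\overline{\Omega}_j\subset\Omega$. Then $\operatorname{diam}\Omega_j<\operatorname{diam}\Omega$. So Lemma 4 and Step 1 apply to $\Omega_j$ with the constants $D,\mu,R$ of $\Omega$.

Let $\lambda_j$ and $u_j>0$ be the first eigenvalue and eigenfunction of $\Omega_j$. Extend $u_j$ by zero and give it the same norm as $u$ in $L^2(e^{-b|x|^2/2}dx)$. Since $C_c^\infty(\Omega)$ is dense in $H_0^1(\Omega)$, we have $\lambda_j\to\lambda$. Thus $(u_j)$ is a minimizing sequence for the Rayleigh quotient, and $u_j\to u$ in $L^2$ by Rellich's theorem and the simplicity of $\lambda$. By interior elliptic estimates, $v_j=-\log u_j\to v$ in $C^2_{\rm loc}(\Omega)$. Hence $\nabla^2v\ge\mu I$, and the corresponding functions $q_j$ converge to $q$ pointwise.

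The function $v$ has a strict interior minimum, with value $0$. For large $j$, the convex function $v_j$ therefore attains its minimum in a fixed small ball about that point, so $\min v_j\to0$. Step 1 bounds $\theta q_j-(v_j-\min v_j)$ by the constant $a_\theta$ computed with $\lambda_j$ in place of $\lambda$. Letting $j\to\infty$ gives (4).

**Step 3: convexity.** The Cauchy–Schwarz inequality gives $\nabla v\otimes\nabla v\le q\,\nabla^2v$. So for $a\ge a_\theta$, (4) yields
$$
(a+v)\nabla^2v-\theta\,\nabla v\otimes\nabla v\ \ge\ 0 .
$$
Up to a positive factor, the left side is the Hessian of $(a+v)^{1-\theta}$ if $0<\theta<1$, and of $\log(a+v)$ if $\theta=1$. ∎

### Proof of Theorem A

Take $\theta=1-\alpha=(\beta-1)/\beta$. One of the two terms on the right of (3) is at least $P^2/2$, so
$$
P^2\le\max\{(2+12\theta)\lambda,\ 16\theta^2bR^2\}.
$$
Since $\beta\ge2$, we have $16\theta^2\le16\le2^{3\beta-2}$ and
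$$
2+12\theta=4\beta-\frac{2(\beta-2)(2\beta-3)}{\beta}\le4\beta\le2^{2\beta-1}.
$$
Therefore (1) implies
$$
a_\theta\le\frac{\theta P^2}{\mu}\le\frac{\beta-1}{\beta\mu}\max\{2^{2\beta-1}\lambda,\ 2^{3\beta-2}bR^2\}\le-\log\kappa .
$$
By Theorem 1 with $a=-\log\kappa$, the function $(-\log(\kappa u))^\alpha=(a+v)^\alpha$ is convex. ∎

## 4. A further application: power concavity

This section is not needed for Theorem A. Replacing $-v$ in Step 1 by a bounded function shows that $q$ is bounded. The resulting property implies $\alpha$-logconcavity for every $\alpha>0$. I am not aware of an earlier proof of it for arbitrary bounded convex domains.

**Theorem 5.** *Let $\Omega$ be open, bounded and convex. Put $\Lambda=\lambda+bn$ and*
$$
N=\frac{4\Lambda}{\mu}+18D\sqrt\Lambda+\frac{bR^2}{2}.
$$
*Then $q\le N$, and $u^{1/N}$ is concave in $\Omega$. In particular, for the Laplacian, $u^{1/(7\lambda D^2)}$ is concave.*

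*Proof.* By the approximation in Step 2, it suffices to prove $q\le N$ in the regular setting. Let $x_0$ be the minimum point of $v$. By (5) and Lemma 4, $\lambda=\Delta v(x_0)\ge\mu$. By convexity,
$$
v(x)\le\nabla v(x)\cdot(x-x_0)\le D|\nabla v(x)| .
$$
Put $T=D\sqrt\Lambda$ and
$$
F=q+\frac b2\big(R^2-|x|^2\big)+\frac{18T^2}{T+v}\ \ge\ q .
$$
Since $L(|x|^2/2)=n-2x\cdot\nabla v-b|x|^2$, Lemma 2 gives $L(q-b|x|^2/2)\ge-6\Lambda$. At any point where $|\nabla v|>2\sqrt\Lambda$, (6) and the bound $T+v\le D(\sqrt\Lambda+|\nabla v|)$ give
$$
L\Big(\frac{18T^2}{T+v}\Big)\ \ge\ 18T^2\,\frac{|\nabla v|^2-\Lambda}{(T+v)^2}
\ \ge\ 18\Lambda\,\frac{|\nabla v|-\sqrt\Lambda}{|\nabla v|+\sqrt\Lambda}\ >\ 6\Lambda ,
$$
so $LF>0$ there.

If $F$ attains its supremum in $\Omega$, then $|\nabla v|^2\le4\Lambda$ at that point, and Lemma 4 gives $\sup F\le N$. Otherwise the supremum is approached at the boundary, and Lemma 3 gives $\sup F\le2+bR^2/2\le N$. In both cases $q\le N$.

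It follows that
$$
\nabla^2\big(u^{1/N}\big)=-N^{-2}u^{1/N}\big(N\nabla^2v-\nabla v\otimes\nabla v\big)\le0,
$$
and the same holds with any larger number in place of $N$. For $b=0$, the inequality $\lambda\ge\mu$ reads $D\sqrt\lambda\ge\pi$. Hence $N\le(4/\pi^2+18/\pi)\lambda D^2<7\lambda D^2$. ∎

The exponent must depend on the domain. For the Laplacian on a planar circular sector of angle $\pi/m$, the function $u$ vanishes to order $m$ at the vertex, so $u^{1/N}$ can be concave only if $N\ge m$.

**Origin of the method.** The dilation in Lemma 2 was suggested by Borell's comparison of diffusions running at different speeds [B]. It can also be seen as an infinitesimal form of the weighted variations behind the harmonic-concavity conditions in [Ke, ALL]. No result of those papers is used.
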